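\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Positivity of intertwiners of Dunkl operators]{Two positivity problems for intertwiners of Dunkl operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V_{k',k}$ be the operator that intertwines the Dunkl operators of a root system for two nonnegative multiplicities $k$ and $k'$. It was long conjectured that $V_{k',k}$ is positive whenever $k'\geq k$. R\"osler and Voit found counterexamples in type $B$, and conjectured that positivity survives in type $A$ and for certain multiplicities in type $B$. We determine all pairs $(k,k')$ for which $V_{k',k}$ is positive, for every finite reflection group. Only products of three known examples occur, so both conjectures fail for all the parameters they concern. We also consider positivity on symmetric polynomials, which amounts to a Sonine formula for Bessel functions of type $A_{n-1}$. Adapting Br\"and\'en's treatment of $\alpha$-permanents, we show that it forces $k'$ into a Wallach set. For $n=3$ we prove that this condition is also sufficient.
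\end{abstract}

\maketitle

\section{The R\"osler--Voit conjectures on intertwining operators}

Br\"and\'en \cite{Br} refuted a conjecture on $\alpha$-permanents by viewing them as moments attached to the Laplace transform $\det^{-\alpha}$, which by \cite{SS} comes from a positive measure only when $\alpha$ lies in a Wallach set. The principle is that a conjectured family of inequalities produces a positive measure, and that enough is known about its Laplace transform to exclude it. Here we apply this principle to Dunkl operators. In this section the Laplace transform is analysed near an edge of the support. In Section~2 the function $\det^{-\alpha}$ and the Wallach set appear themselves.

Let $R\subset\RR^n$ be a reduced root system, not necessarily crystallographic, with positive roots $R_+$, reflections $\sigma_\alpha$ and reflection group $W$. A \emph{multiplicity} is a $W$-invariant function $k:R\to[0,\infty)$. The \emph{Dunkl operators}
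$$
T_\xi(k)f(x)=\partial_\xi f(x)+\sum_{\alpha\in R_+}k(\alpha)\ip{\alpha}{\xi}\frac{f(x)-f(\sigma_\alpha x)}{\ip{\alpha}{x}},\qquad \xi\in\RR^n,
$$
commute with each other \cite{D1}. By \cite{D2}, for two multiplicities $k,k'$ there is a unique linear operator $V=V_{k',k}$ on polynomials which preserves the spaces of homogeneous polynomials of each degree and satisfies
$$
V1=1\quad\mbox{ and }\quad T_\xi(k')V=VT_\xi(k)\quad\mbox{for all }\xi .
$$
It commutes with $W$, and $V_{k',0}$ is Dunkl's intertwining operator. We call $V$ \emph{positive} if $f\geq0$ on $\RR^n$ implies $Vf\geq0$ on $\RR^n$. There are three basic examples.
\begin{enumerate}
\item If $k'=k$, then $V$ is the identity.
\item If $k=0$, then $V$ is positive by a theorem of R\"osler \cite{R1}.
\item If $R$ has rank one and $k'>k$, then by Xu \cite{Xu} we have $Vf(x)=\int f(xt)\,d\rho_{k',k}(t)$, where $\rho_{k',k}$ is the probability measure on $[-1,1]$ with density proportional to
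\begin{equation}\label{xu}
|t|^{2k}(1+t)(1-t^2)^{k'-k-1}.
\end{equation}
\end{enumerate}

It was a long-standing conjecture that $V_{k',k}$ is positive whenever $k'\geq k$; see the introduction of \cite{RV1}. In type $B_n$, $n\geq 2$, write $k=(k_1,k_2)$ for the values on the roots $\pm e_i$ and $\pm e_i\pm e_j$. R\"osler and Voit \cite{RV1} disproved the conjecture for $k_2>0$ and $k'=(k_1+h,k_2)$, when $0<h<(n-1)k_2$ and $h$ avoids a finite set. They proposed that the following cases remain valid.

\begin{conjecture}[R\"osler and Voit, \cite{RV1}]\label{conj}
The operator $V_{k',k}$ is positive
\begin{itemize}
\item[(a)] in type $A_{n-1}$, whenever $k'>k>0$;
\item[(b)] in type $B_n$, whenever $k_2>0$ and $k'=(k_1+h,k_2)$ with $h\in\{k_2,2k_2,\ldots,(n-1)k_2\}$.
\end{itemize}
\end{conjecture}

In \cite{RV2} they proved (b) for $W$-invariant polynomials. We show that the three examples above are the only source of positivity. Note that $R^*=\{\alpha\in R: k(\alpha)+k'(\alpha)>0\}$ is a root system, and that the Dunkl operators involve only the roots in $R^*$.

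\begin{theorem}\label{main}
Let $k,k'$ be multiplicities on $R$. Then $V_{k',k}$ is positive if and only if $k'\geq k$ and each irreducible component of $R^*$ has at least one of the following properties:
\begin{enumerate}
\item $k'=k$ on the component;
\item $k=0$ on the component;
\item the component has rank one.
\end{enumerate}
\end{theorem}

Thus Conjecture \ref{conj}(a) is false for all $n\geq3$ and all $k'>k>0$, and Conjecture \ref{conj}(b) is false for all $n\geq2$ and all $h>0$.

The proof uses the \emph{Dunkl kernel} $E_k(x,\lambda)$. This entire function is symmetric in its two arguments, and is determined by $E_k(0,\lambda)=1$ and $T_\xi(k)E_k(\cdot,\lambda)=\ip{\xi}{\lambda}E_k(\cdot,\lambda)$.

\begin{lemma}[R\"osler, \cite{R1}]\label{upper}
For all $x,\lambda\in\RR^n$ we have $0<E_k(x,\lambda)\leq\max_{w\in W}e^{\ip{wx}{\lambda}}$.
\end{lemma}

\begin{lemma}[R\"osler and Voit, {\cite[Section 2]{RV1}}]\label{measures}
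If $V_{k',k}$ is positive, then for each $x\in\RR^n$ there is a unique compactly supported probability measure $\mu_x$ such that, for all polynomials $f$ and all $\lambda$,
$$
V_{k',k}f(x)=\int f\,d\mu_x\quad\mbox{ and }\quad E_{k'}(x,\lambda)=\int E_k(z,\lambda)\,d\mu_x(z).
$$
\end{lemma}

By uniqueness, $\mu_{wx}$ is the image of $\mu_x$ under $w\in W$. We write $\mu(f)$ for $\int f\,d\mu$ and $\sigma_\alpha f$ for $f\circ\sigma_\alpha$. The variable of integration is always $z$.

We also need a lower bound for $E_k$. It comes from the differential equation along rays that was used by de Jeu \cite{dJ}. Let $|k|=\sum_{\alpha\in R_+}k(\alpha)$. The eigenvalue equation in the second argument, in the radial direction, reads
$$
s\frac{d}{ds}E_k(z,s\lambda)+\sum_{\alpha\in R_+}k(\alpha)\bigl(E_k(z,s\lambda)-E_k(z,s\sigma_\alpha\lambda)\bigr)=s\ip{z}{\lambda}E_k(z,s\lambda).
$$
Since $E_k>0$, we get $\frac{d}{ds}\log E_k(z,s\lambda)\geq\ip{z}{\lambda}-|k|/s$, and so
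\begin{equation}\label{lower}
E_k(z,s\lambda)\geq E_k(z,\lambda)\,s^{-|k|}e^{(s-1)\ip{z}{\lambda}}\qquad(s\geq1).
\end{equation}

\begin{lemma}\label{stein}
Suppose that $V_{k',k}$ is positive. Then $\mu_x$ is supported in the convex hull of $Wx$, and for all $f\in C^1(\RR^n)$,
\begin{equation}\label{identity}
\begin{split}
\mu_x\bigl(\ip{\nabla f}{z-x}\bigr)={}&\sum_{\alpha\in R_+}k'(\alpha)\bigl(\mu_{\sigma_\alpha x}(f)-\mu_x(f)\bigr)\\
&+\sum_{\alpha\in R_+}k(\alpha)\ip{\alpha}{x}\,\mu_x\!\left(\frac{f-\sigma_\alpha f}{\ip{\alpha}{z}}\right).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Fix $\lambda$ and let $M=\max_w\ip{wx}{\lambda}$. If $\mu_x$ charged the set $\{\ip{z}{\lambda}\geq M+\delta\}$ for some $\delta>0$, then Lemma \ref{measures} and \eqref{lower} would give $E_{k'}(x,s\lambda)\geq cs^{-|k|}e^{s(M+\delta)}$ with $c>0$. This contradicts Lemma \ref{upper} for large $s$, which proves the first claim.

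Let $f$ be a polynomial, and evaluate $T_\xi(k')Vf=VT_\xi(k)f$ at the point $x$ with $\xi=x$. Since $V$ preserves degrees, $\ip{\nabla Vf(x)}{x}=\mu_x(\ip{\nabla f}{z})$, and we obtain \eqref{identity}. Both sides of \eqref{identity} are continuous in the $C^1$-norm on a large ball centred at $0$, so the identity extends to $C^1$-functions.
\end{proof}

The next proposition is the main step. It comes from the behaviour of the measures $\mu_x$ near one edge of their supporting polytope.

\begin{proposition}\label{edge}
Suppose that $V_{k',k}$ is positive, and let $\gamma$ be a simple root. Then $k'(\gamma)\geq k(\gamma)$. If $k'(\gamma)>k(\gamma)$, then
\begin{equation}\label{ineq}
k'(\beta)\ip{\beta}{v}\geq k(\beta)\ip{\beta}{\sigma_\gamma v}
\end{equation}
for all $\beta\in R_+\setminus\{\gamma\}$ and all $v$ in the open positive chamber.
\end{proposition}

\begin{proof}
Fix $v$, and put $y=\sigma_\gamma v$ and $S=R_+\setminus\{\gamma\}$. Recall that $\sigma_\gamma$ permutes $S$. Choose $\omega$ with $\ip{\omega}{\gamma}=0$ and $\ip{\omega}{\alpha}>0$ for all other simple roots $\alpha$. Let $P$ be the convex hull of $Wv$, and let $M=\ip{\omega}{v}$. The maximum of $\ip{\omega}{z}$ on $P$ is $M$, and it is attained exactly on the segment $\Sigma=[v,y]$. All roots in $S$ are positive on $\Sigma$.

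Choose a smooth, compactly supported, $\sigma_\gamma$-invariant function $0\leq\chi\leq1$ which equals $1$ near $\Sigma$. If its support is small enough, and $\delta>0$ is small enough, then the following hold:
\begin{itemize}
\item on the support of $\chi$ we have $\ip{\alpha}{z}>0$ for all $\alpha\in S$, and $\ip{\omega}{z-x}\geq\delta$ for all $x\in Wv\setminus\{v,y\}$;
\item $\chi=1$ on a neighbourhood of $\{z\in P:\ip{\omega}{z}\geq M-\delta\}$.
\end{itemize}
For $s\geq1$ and $x\in Wv$ define positive measures
$$
d\nu^s_x=\chi(z)\,\Pi(z)\,e^{s(\ip{\omega}{z}-M)}\,d\mu_x(z),\qquad\mbox{where}\quad\Pi(z)=\prod_{\alpha\in S}\ip{\alpha}{z}^{-k(\alpha)}.
$$
The factor in front of $d\mu_x$ is $\sigma_\gamma$-invariant, so $\nu^s_{\sigma_\gamma x}(\phi)=\nu_x^s(\sigma_\gamma\phi)$. Put $m(s)=\sum_{x\in Wv}\nu_x^s(1)$. All asymptotics below are for $s\to\infty$, and the implied constants may depend on the test function.

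\smallskip
\emph{Step 1: the total mass.} By \eqref{lower} and Lemmas \ref{upper} and \ref{measures}, there is $c>0$ such that
$$
cs^{-|k'|}e^{sM}\leq E_{k'}(v,s\omega)\leq\sum_{w\in W}\mu_v\bigl(e^{s\ip{wz}{\omega}}\bigr)=\sum_{x\in Wv}\mu_x\bigl(e^{s\ip{z}{\omega}}\bigr).
$$
All these measures are supported in $P$, so inserting $\chi$ changes the last sum by $O(e^{s(M-\delta)})$. Hence
\begin{equation}\label{mass}
m(s)\geq c's^{-|k'|}\quad\mbox{for some $c'>0$ and all large $s$.}
\end{equation}
In particular $e^{-\delta s}=O(m(s)/s)$.

\smallskip
\emph{Step 2: an equation for $\nu_x^s$.} Let $\phi$ be smooth, and apply \eqref{identity} to $f=\chi\Pi\phi\, e^{s(\ip{\omega}{z}-M)}$. For $\alpha\in S$ the function $g=f/\ip{\alpha}{z}$ is smooth, and $(f-\sigma_\alpha f)/\ip{\alpha}{z}=g+\sigma_\alpha g$. The $\mu_x$-integral of this function is therefore $\mu_x(g)+\mu_{\sigma_\alpha x}(g)$. Moreover,
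$$
\ip{\nabla\log\Pi}{z-x}=\sum_{\alpha\in S}k(\alpha)\left(\frac{\ip{\alpha}{x}}{\ip{\alpha}{z}}-1\right),
$$
so the terms containing $\mu_x(g)$ cancel. The term containing $\nabla\chi$ is $O(e^{-\delta s})$. With $H=\sum_{\alpha\in S}(k'(\alpha)-k(\alpha))$ we are left with
\begin{equation}\label{key}
\begin{split}
\nu_x^s\bigl(s\ip{\omega}{z-x}\phi&+\ip{\nabla\phi}{z-x}+H\phi\bigr)\\
={}&k'(\gamma)\,\nu_x^s(\sigma_\gamma\phi-\phi)+k(\gamma)\ip{\gamma}{x}\,\nu_x^s\!\left(\frac{\phi-\sigma_\gamma\phi}{\ip{\gamma}{z}}\right)\\
&+\sum_{\alpha\in S}\nu^s_{\sigma_\alpha x}\!\left(\Bigl(k'(\alpha)+k(\alpha)\frac{\ip{\alpha}{x}}{\ip{\alpha}{z}}\Bigr)\phi\right)+O(e^{-\delta s}).
\end{split}
\end{equation}
Take $\phi=1$ and $x\notin\{v,y\}$. The left side is at least $(\delta s-|H|)\nu_x^s(1)$, and the right side is $O(m(s))$. Hence $\nu^s_x(1)=O(m(s)/s)$. Write $N_0(s)=\nu_y^s(1)=\nu_v^s(1)$. It follows that $m(s)\sim2N_0(s)$, and that
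\begin{equation}\label{small}
\nu_x^s(1)=O(N_0(s)/s)\qquad\mbox{for all }x\in Wv\setminus\{v,y\}.
\end{equation}

\smallskip
\emph{Step 3: the limit on the edge.} Let $t=\ip{\gamma}{z}/\ip{\gamma}{y}$. This coordinate identifies $\Sigma$ with $[-1,1]$. Put $N_j(s)=\nu_y^s(t^j)$, and let $\epsilon_j$ be $0$ for even $j$ and $2$ for odd $j$. Apply \eqref{key} with $x=y$ and $\phi=t^j$. Here $\ip{\omega}{y}=M$ and $\ip{\nabla t}{z-y}=t-1$, and the sum over $S$ is controlled by \eqref{small}. We get
$$
sN_j'=-\bigl(H+j+\epsilon_jk'(\gamma)\bigr)N_j+\bigl(j+\epsilon_jk(\gamma)\bigr)N_{j-1}+O(N_0/s),
$$
where the second term on the right is absent for $j=0$. The bounded functions $r_j=N_j/N_0$ therefore satisfy
$$
sr_j'=-\bigl(j+\epsilon_jk'(\gamma)\bigr)r_j+\bigl(j+\epsilon_jk(\gamma)\bigr)r_{j-1}+O(1/s)\qquad(j\geq1).
$$
If $sr'=-Ar+b(s)$ with $A>0$ and $b(s)\to b_\infty$, then $r(s)\to b_\infty/A$. By induction on $j$,
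\begin{equation}\label{moments}
\lim_{s\to\infty}r_{2j-1}=\lim_{s\to\infty}r_{2j}=\frac{(k(\gamma)+1/2)_j}{(k'(\gamma)+1/2)_j},
\end{equation}
where $(a)_j=a(a+1)\cdots(a+j-1)$.

By \eqref{mass}, every weak limit point of the probability measures $\nu_y^s/N_0(s)$ is supported on $\Sigma$. Its moments are given by \eqref{moments}, so these measures converge weakly to a probability measure $\rho$ on $\Sigma$. The first moment of $\rho$ is at most $1$, which gives $k'(\gamma)\geq k(\gamma)$. If $k'(\gamma)>k(\gamma)$, then a beta integral shows that \eqref{moments} are the moments of the density \eqref{xu}. In that case the support of $\rho$ is all of $\Sigma$.

\smallskip
\emph{Step 4: a reflected vertex.} Let $\beta\in S$, and apply \eqref{key} with $x=\sigma_\beta y$ and $\phi\geq0$. Then $x\notin\{v,y\}$, so $\nu_x^s(s\ip{\omega}{z-x}\phi)\geq0$. By \eqref{small}, all other terms involving $\nu_x^s$ are $O(N_0/s)$.

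Since $W$ acts freely on $Wv$, we have $\sigma_\alpha x=y$ only for $\alpha=\beta$. Also $\sigma_\alpha x\neq v$ for all $\alpha$, because a product of two reflections is not a reflection. Hence only the term $\alpha=\beta$ of the sum over $S$ can exceed $O(N_0/s)$. Divide by $N_0$, let $s\to\infty$, and use $\ip{\beta}{x}=-\ip{\beta}{y}$. This gives
$$
\int_\Sigma\left(k'(\beta)-k(\beta)\frac{\ip{\beta}{y}}{\ip{\beta}{z}}\right)\phi(z)\,d\rho(z)\geq0
$$
for all smooth $\phi\geq0$. If $k'(\gamma)>k(\gamma)$, the expression in brackets must be nonnegative on all of $\Sigma$. At $z=v$ this is \eqref{ineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may replace $R$ by $R^*$. The irreducible components of $R$ span mutually orthogonal subspaces. By uniqueness, $V_{k',k}$ is the tensor product of the intertwiners of the components and of the identity on the orthogonal complement of $R$. Under the stated conditions each factor is one of the three basic examples, and so is given by integration against probability measures. Hence $V_{k',k}$ is positive.

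Conversely, suppose that $V_{k',k}$ is positive. Every root is conjugate to a simple root, so $k'\geq k$ by Proposition \ref{edge}. In particular $k'>0$ on $R$. Suppose that some component has none of the properties (1)--(3). Among its simple roots, let $A$ be the set where $k'>k$, and let $B$ be the set where $k>0$. Both sets are nonempty, and together they cover a connected Coxeter graph with at least two vertices.

There are adjacent vertices $\gamma\in A$ and $\beta\in B$. Indeed, if $A\cap B=\emptyset$, then some edge joins $A$ to $B$. Otherwise we may take a vertex of $A\cap B$ together with any of its neighbours. Since $\ip{\beta}{\gamma}<0$, we have
$$
\ip{\beta}{\sigma_\gamma v}=\ip{\beta}{v}+c\ip{\gamma}{v}\quad\mbox{with }c>0.
$$
Keep $\ip{\gamma}{v}=1$ and let $\ip{\beta}{v}\to0$ inside the positive chamber. Then \eqref{ineq} yields $0\geq ck(\beta)$, a contradiction.
\end{proof}

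\section{Bessel functions and the Wallach set}

The \emph{Bessel function} of $(R,k)$ is $J_k(x,\lambda)=|W|^{-1}\sum_{w\in W}E_k(wx,\lambda)$. A \emph{Sonine formula} is a representation
$$
J_{k'}(x,\lambda)=\int J_k(z,\lambda)\,d\nu_x(z)\qquad\mbox{for all }x,\lambda,
$$
with probability measures $\nu_x$. It exists if and only if $V_{k',k}$ is positive on $W$-invariant polynomials \cite{RV2}. This is weaker than positivity of $V_{k',k}$, so Theorem \ref{main} leaves the following part of Conjecture \ref{conj}(a) undecided.

\begin{problem}
Let $R=A_{n-1}\subset\RR^n$. For which $k'>k>0$ is $V_{k',k}$ positive on symmetric polynomials?
\end{problem}

The conjectured answer was that all such pairs qualify. As for $\alpha$-permanents, there are gaps.

\begin{theorem}\label{sonine}
Let $R=A_{n-1}$ with $n\geq3$, and let $k'>k>0$. If $V_{k',k}$ is positive on symmetric polynomials, then
\begin{equation}\label{wallach}
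k'\in\{2k,3k,\ldots,(n-1)k\}\cup\bigl((n-1)k,\infty\bigr).
\end{equation}
For $n=3$ the converse holds, so a Sonine formula exists if and only if $k'\geq2k$.
\end{theorem}

In particular, a Sonine formula can hold in all ranks only if $k'/k$ is an integer. We do not prove the converse for $n\geq4$.

For polynomials $f,g$ let $[f,g]_k=(f(T(k))g)(0)$. This form is symmetric \cite{D2}, and homogeneous polynomials of different degrees are orthogonal. One of its arguments may therefore be a formal power series. The definition of $V=V_{k',k}$ gives
\begin{equation}\label{adjoint}
[f,Vg]_{k'}=[f,g]_k .
\end{equation}
Write $T_i=T_{e_i}(k)$, $\ee=(1,0,\ldots,0)$ and $Z=\operatorname{diag}(z_1,\ldots,z_n)$, and put
$$
G_\theta=\det(I-Z)^{-\theta}=\prod_{i=1}^n(1-z_i)^{-\theta}.
$$
The next lemma plays the role that the MacMahon Master Theorem has in \cite{Br}. Its first part is an identity of Cayley type; compare the Bernstein identity in \cite{R2}.

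\begin{lemma}\label{master}
\begin{enumerate}
\item For $1\leq j\leq n$,
$$
T_1\cdots T_jG_\theta=\theta(\theta-k)\cdots(\theta-(j-1)k)\,G_\theta\prod_{i=1}^j(1-z_i)^{-1}.
$$
\item If $g$ is symmetric and homogeneous of degree $m$, then
$$
[g,G_k]_k=(nk)_m\,g(\ee)\quad\mbox{ and }\quad[g,G_{k'}]_k=(nk')_m\,(Vg)(\ee).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta_i=(1-z_i)^{-1}$, so that $(\zeta_l-\zeta_i)/(z_i-z_l)=-\zeta_i\zeta_l$. Then
$$
T_j(G_\theta\zeta_1\cdots\zeta_{j-1})=(\theta-(j-1)k)\,G_\theta\zeta_1\cdots\zeta_j,
$$
which proves (1). In particular $T_iT_lG_k=0$ for $i\neq l$. For $m\geq1$, both $g$ and $g(\ee)(z_1+\cdots+z_n)^m$ agree with $g(\ee)\sum_iz_i^m$ modulo monomials in at least two variables. Since $\sum_iT_i=\sum_i\partial_i$, we get
$$
[g,G_k]_k=g(\ee)\Bigl(\sum_i\partial_i\Bigr)^mG_k(0)=(nk)_m\,g(\ee).
$$
The same identity for $k'$ and $Vg$, combined with \eqref{adjoint} and symmetry, gives the second formula in (2).
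\end{proof}

For the converse we use the Dunkl Laplacian $\Delta_k=\sum_iT_i^2$, and the probability measure $d\tau_k$ proportional to $e^{-|x|^2/2}\prod_{\alpha\in R_+}|\ip{\alpha}{x}|^{2k}dx$. The operator $K$ below appears for $k=0$ in R\"osler's proof of positivity \cite{R1}.

\begin{lemma}\label{dual}
If $K=e^{-\Delta_k/2}e^{\Delta_{k'}/2}$ is positive on symmetric polynomials, then so is $V_{k',k}$.
\end{lemma}

\begin{proof}
By \cite[Section 3]{D2},
$$
[f,g]_k=\int\bigl(e^{-\Delta_k/2}f\bigr)\bigl(e^{-\Delta_k/2}g\bigr)\,d\tau_k .
$$
Insert $f=e^{\Delta_{k'}/2}F$ and $g=e^{\Delta_k/2}G$ in \eqref{adjoint}, and use $\Delta_{k'}V=V\Delta_k$. This gives
$$
\int F\cdot VG\,d\tau_{k'}=\int KF\cdot G\,d\tau_k .
$$
Let $G\geq0$ be symmetric, and let $F$ be the symmetrization of $f^2$ for an arbitrary polynomial $f$. Then $\int f^2\,VG\,d\tau_{k'}\geq0$. The measure $|VG|\,d\tau_{k'}$ has exponential moments, so polynomials are dense in its $L^2$-space. Hence $VG\geq0$.
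\end{proof}

Now let $n=3$. The operator $K$ acts trivially on the variable $z_1+z_2+z_3$, so we may work on the plane $z_1+z_2+z_3=0$. There a symmetric polynomial is a polynomial in $p$ and $q$, where
$$
(t-z_1)(t-z_2)(t-z_3)=t^3-pt-q .
$$
On this plane $|\nabla p|^2=2p$, $\ip{\nabla p}{\nabla q}=3q$, $|\nabla q|^2=2p^2/3$, $\Delta_kp=2+6k$ and $\Delta_kq=0$. Thus, on symmetric polynomials,
\begin{equation}\label{lap}
\Delta_k=2p\,\partial_p^2+6q\,\partial_p\partial_q+\tfrac23p^2\,\partial_q^2+(2+6k)\,\partial_p .
\end{equation}

Suppose that $h=k'-k\geq k>0$. Let $u,u',w_1,w_2$ be independent gamma variables of scale $1$ and shapes $h-k$, $k$, $h$, $h$, respectively. Shape $0$ means the constant $0$. Define real numbers $y_1\geq y_2$ by
$$
(t-y_1)(t-y_2)=(t-z_1)(t-z_2)-u,
$$
and put
$$
X(t)=(t-z_3)\bigl((t-y_1)(t-y_2)-u'\bigr)-w_1(t-y_1)-w_2(t-y_2).
$$
This is a variant of the usual construction of $\beta$-ensembles by bordering a matrix. Almost surely, the zeros of $(t-y_1)(t-y_2)-u'$ satisfy $\eta_1>y_1\geq y_2>\eta_2$, and $X(\eta_1)<0<X(\eta_2)$. Hence $X$ has three real zeros $x_1,x_2,x_3$, and their sum is $0$.

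\begin{proposition}\label{kernel}
If $k'\geq2k>0$, then $Kf(z)=\EE f(x_1,x_2,x_3)$ for all symmetric polynomials $f$.
\end{proposition}

\begin{proof}
Let $Lf(z)$ denote the expectation. We have $X(t)=t^3-(p+r)t-(q+s)$, where
$$
r=u+u'+w_1+w_2\quad\mbox{ and }\quad s=-(u+u')z_3-w_1y_1-w_2y_2 .
$$
We compute with formal power series in two variables $a,b$. Put $c=1-a$, $c_i=c+bz_i$ and
$$
D=c_1c_2c_3=c^3-cb^2p+b^3q .
$$
Then $Le^{ap+bq}=e^{ap+bq}\Phi$, where $\Phi=\EE e^{ar+bs}$. Integrate first over $u',w_1,w_2$, using $(c+by_1)(c+by_2)=c_1c_2-b^2u$, and then over $u$. This gives
\begin{equation}\label{symbol}
\Phi=c_3^{-k}\,\EE\Bigl[e^{u(a-bz_3)}(c_1c_2-b^2u)^{-h}\Bigr]=\sum_{j\geq0}\frac{(h)_j(h-k)_j}{j!}\,b^{2j}D^{-h-j}.
\end{equation}
This is a power series in $a$, $b^2$, $b^2p$ and $b^3q$ with constant term $1$. Therefore $L$ maps symmetric polynomials to symmetric polynomials, and $L-1$ lowers the degree in $z$.

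Let $\mathcal E=2p\partial_p+3q\partial_q$ be the Euler operator. We claim that
\begin{equation}\label{ou}
(\Delta_k-\mathcal E)L=L(\Delta_{k'}-\mathcal E).
\end{equation}
Apply both sides to $e^{ap+bq}$, on which multiplication by $p$ and $q$ acts as $\partial_a$ and $\partial_b$. By \eqref{lap}, the claim is equivalent to $(\mathcal D-6ha)\Phi=0$, where
\begin{align*}
\mathcal D={}&\Delta_k+\bigl((4a-2)p+6bq\bigr)\partial_p+\bigl((6a-3)q+\tfrac43bp^2\bigr)\partial_q\\
&-\bigl(2a^2-2a+\tfrac43b^2p\bigr)\partial_a-(6a-3)b\,\partial_b-\tfrac23b^2\,\partial_a^2 .
\end{align*}
The partial derivatives of $D$ that occur are
$$
D_p=-cb^2,\quad D_q=b^3,\quad D_a=b^2p-3c^2,\quad D_{aa}=6c,\quad bD_b=3b^3q-2cb^2p .
$$
Substituting these, we find
\begin{align*}
\mathcal DD&=-6aD-6(k+1)cb^2,\\
2pD_p^2+6qD_pD_q+\tfrac23p^2D_q^2-\tfrac23b^2D_a^2&=-6cb^2D .
\end{align*}
The chain rule now yields
$$
(\mathcal D-6ha)\bigl(b^{2j}D^{-h-j}\bigr)=6c\Bigl(j\,b^{2j}D^{-h-j}-(h+j)(h-k+j)\,b^{2j+2}D^{-h-j-1}\Bigr).
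$$
With the coefficients in \eqref{symbol}, the sum over $j$ telescopes to zero. This proves \eqref{ou}.

Since $[\Delta_k,\mathcal E]=2\Delta_k$, we have $\mathcal E-\Delta_k=e^{-\Delta_k/2}\mathcal Ee^{\Delta_k/2}$, and likewise for $k'$. By \eqref{ou}, the operator $e^{\Delta_k/2}Le^{-\Delta_{k'}/2}$ commutes with $\mathcal E$. It differs from the identity by an operator that lowers degrees, so it is the identity. Hence $L=K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sonine}]
The converse for $n=3$ follows from Proposition \ref{kernel} and Lemma \ref{dual}.

Suppose now that $n\geq3$ and that $V$ is positive on symmetric polynomials. Consider the functional that symmetrizes a polynomial, applies $V$ and evaluates at $\ee$. It is nonnegative on nonnegative polynomials. By Haviland's theorem \cite{Ha} there is thus a probability measure $\nu$ on $\RR^n$ such that $Vg(\ee)=\int g\,d\nu$ for all symmetric $g$.

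We first locate the support of $\nu$. Let $z$ have law $\nu$, and let $w$ be an independent Dirichlet vector with parameters $(k,\ldots,k)$. If $g_m$ is the part of degree $m$ of $G_k$, then the average of $\ip{w}{z}^m$ over $w$ is $m!\,g_m(z)/(nk)_m$. By Lemma \ref{master}(2) and the symmetry of the form,
$$
(nk')_m\,Vg_m(\ee)=[g_m,G_{k'}]_k=(nk)_m\frac{(k')_m}{m!}.
$$
Hence $\EE\ip{w}{z}^m=(k')_m/(nk')_m$ for all $m$. These are the moments of a beta distribution, so $\ip{w}{z}\in[0,1]$ almost surely. The support of $w$ is the whole simplex, and it follows that $\nu$ is supported in $[0,1]^n$.

We finish as in Shanbhag's proof of Gindikin's theorem \cite{Sh}. The $j$th elementary symmetric polynomial $S_j$ is nonnegative on $[0,1]^n$. So by Lemma \ref{master},
$$
0\leq VS_j(\ee)=\binom nj\frac{k'(k'-k)\cdots(k'-(j-1)k)}{(nk')_j}\qquad(1\leq j\leq n).
$$
If \eqref{wallach} fails, then $lk<k'<(l+1)k$ for an integer $l$ with $1\leq l\leq n-2$. For $j=l+2$ the numerator has one negative factor, and its other factors are positive. This is a contradiction.
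\end{proof}

\begin{remark}
In type $A_2$ with $k'\geq2k>0$, the Bessel functions satisfy a positive Sonine formula, while by Theorem \ref{main} the Dunkl kernels do not. In the same way, the positive Sonine formulas of \cite{RV2} in type $B_n$, with $n\geq2$ and $h,k_2>0$, do not extend to the Dunkl kernels.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Br} P.~Br\"and\'en, Solutions to two problems on permanents, \emph{Linear Algebra Appl.} \textbf{436} (2012), 53--58.

\bibitem{D1} C.~F.~Dunkl, Differential-difference operators associated to reflection groups, \emph{Trans. Amer. Math. Soc.} \textbf{311} (1989), 167--183.

\bibitem{D2} C.~F.~Dunkl, Integral kernels with reflection group invariance, \emph{Canad. J. Math.} \textbf{43} (1991), 1213--1227.

\bibitem{Ha} E.~K.~Haviland, On the momentum problem for distribution functions in more than one dimension II, \emph{Amer. J. Math.} \textbf{58} (1936), 164--168.

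\bibitem{dJ} M.~F.~E.~de Jeu, The Dunkl transform, \emph{Invent. Math.} \textbf{113} (1993), 147--162.

\bibitem{R1} M.~R\"osler, Positivity of Dunkl's intertwining operator, \emph{Duke Math. J.} \textbf{98} (1999), 445--463.

\bibitem{R2} M.~R\"osler, Riesz distributions and Laplace transform in the Dunkl setting of type $A$, \emph{J. Funct. Anal.} \textbf{278} (2020), 108506.

\bibitem{RV1} M.~R\"osler and M.~Voit, Sonine formulas and intertwining operators in Dunkl theory, \emph{Int. Math. Res. Not.} (2021); arXiv:1902.02821.

\bibitem{RV2} M.~R\"osler and M.~Voit, Positive intertwiners for Bessel functions of type $B$, \emph{Proc. Amer. Math. Soc.} \textbf{149} (2021); arXiv:1912.12711.

\bibitem{SS} A.~D.~Scott and A.~D.~Sokal, Complete monotonicity for inverse powers of some combinatorially defined polynomials, \emph{Acta Math.} \textbf{213} (2014), 323--392.

\bibitem{Sh} D.~N.~Shanbhag, The Davidson--Kendall problem and related results on the structure of the Wishart distribution, \emph{Austral. J. Statist.} \textbf{30A} (1988), 272--280.

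\bibitem{Xu} Y.~Xu, An integral identity with applications in orthogonal polynomials, \emph{Proc. Amer. Math. Soc.} \textbf{143} (2015), 5253--5263.

\end{thebibliography}

\end{document}
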